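\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\VV}{\mathcal V}
\newcommand{\AN}{\mathcal{AN}}
\newcommand{\clk}{\mathsf t}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ds}{\,ds}
\newcommand{\dr}{\,dr}
\newcommand{\dt}{\,dt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\argmin}{argmin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Crystalline motion of strings and vortices]{Crystalline motion of string defects and fractional vortices: \\ Global existence, uniqueness and stability}
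\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a planar network of strings whose energy is its $l^1$-length plus an interaction of its vertices, such as the Coulomb energy of fractional vortices. No curvature regularization is added. By minimizing movements we construct the gradient flow for all times from any rectifiable network. If every vertex has positive drag, the flow is unique through all its singularities, depends Lipschitz continuously on the initial network, and is the limit of the whole scheme, also on a lattice. For the Coulomb interaction every connected network then converges to an equilibrium.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the joint motion of line and point defects in the plane. Fix a finite graph $G$ with vertex set $\VV$, in which each edge $e$ runs from a vertex $e^-$ to a vertex $e^+$. Loops and multiple edges are allowed. With $I:=[0,1]$, the admissible networks are
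\[
\AN:=\bigl\{\gamma=\bigl((p_v)_{v},(\gamma_e)_e\bigr)\colon p_v\in\RR^2,\ \gamma_e\in\Lip(I;\RR^2),\ \gamma_e(0)=p_{e^-},\ \gamma_e(1)=p_{e^+}\bigr\}.
\]
The strings $\gamma_e$ may cross, overlap or reduce to points. The energy of a network is
\begin{equation}\label{energy}
E(\gamma):=L(\gamma)+W(p),\qquad L(\gamma):=\sum_e\int_0^1|(\gamma_e)_s|_1\ds ,
\end{equation}
where $|\cdot|_1$ is the $l^1$-norm and $W$ is an interaction energy of the vertices.

Badal, Cicalese, De Luca and Ponsiglione \cite{BCDP} showed that the $\Gamma$-limit of a generalized $XY$ model on the square lattice consists of the renormalized energy of fractional vortices and the $l^1$-length of the strings joining them. They posed the problem of studying the dynamics driven by this limit. Badal \cite{Badal} took up the case of one string between two equally charged vortices, with energy
\begin{equation}\label{two}
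\int_0^1|\gamma_s|_1\ds-\pi\log|\gamma(1)-\gamma(0)|.
\end{equation}
He simplified it by passing to the Euclidean length and adding an elastic term, and he proved long-time existence for the resulting fourth-order flow. Here we treat \eqref{two} itself, and \eqref{energy} in general.

As in \cite{Badal}, the dissipation is the $L^2$-norm of the normal velocity together with a drag term at the vertices. Let $\mu_v\ge0$ be the drag of the vertex $v$, and let $\ell$ denote arclength. The gradient flow is formally
\begin{equation}\label{system}
\left\{
\begin{aligned}
&(\gamma_e)_t^\perp=(n_e)_\ell,\qquad n_e\in\partial|(\gamma_e)_\ell|_1,\\
&\mu_v\frac{dp_v}{dt}=\sum_{e^-=v}n_e(0)-\sum_{e^+=v}n_e(1)-\nabla_vW(p).
\end{aligned}
\right.
\end{equation}
The field $n_e$ is the Cahn--Hoffman field, turned so that it represents the tension of the string. At a junction with $\mu_v=0$ the second line is Herring's force balance.

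The system does not reduce to ordinary differential equations for a polygon, because a moving vortex leaves a curved trail behind it (Remark \ref{trail}). The strings are not boundaries of sets, so level set methods do not apply. Moreover, facets and loops vanish in finite time, and whole strings can collapse. We prove the following.
\begin{itemize}
\item For every initial network and all drags $\mu_v\ge0$ there is a solution for all times (Theorem \ref{exist}).
\item If all $\mu_v$ are positive, the solution is unique, and any two solutions satisfy
\[
d(\gamma[t],\tilde\gamma[t])\le e^{Ct}\,d(\gamma_0,\tilde\gamma_0).
\]
Here $d$ is the area between the strings plus the $l^1$-distance of the vertices. The constant $C$ does not depend on the shape of the strings (Theorem \ref{stab}). The whole minimizing movement scheme converges, also on a lattice whose spacing is small compared with the time step (Corollary \ref{full}).
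\item If all $\mu_v$ are positive and $W$ is analytic, solutions with confined vertices converge to an equilibrium (Theorem \ref{long}). For \eqref{two} every solution converges exponentially fast (Corollary \ref{twocor}).
\end{itemize}

Let us compare this with earlier work. The crystalline motion of polygons goes back to Angenent and Gurtin \cite{AG} and Taylor \cite{Taylor}. For boundaries of sets there is a complete theory based on the comparison principle \cite{GG,CMP}. For crystalline networks, short-time existence and uniqueness were proved in \cite{BCN,BK,BKA}, for polygonal networks and under assumptions which prevent new arcs from emerging at the junctions. For Euclidean networks with junction drag, short-time well-posedness is due to Yang and Esedo\u{g}lu \cite{YE}. Minimizing movements on a lattice were studied for interfaces alone in \cite{BGN} and for vortices alone in \cite{ADGP}.

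The existence proof is in Section \ref{sec:mm}. In each time step the two coordinates solve weighted total variation problems, and these do not increase the sides of a polygon. This monotonicity supplies the compactness that comes from the elastic term in \cite{Badal}. Uniqueness is proved in Section \ref{sec:uniq}. We span a disc of least area between two competing strings and estimate its growth by the Gauss--Bonnet formula. This idea is borrowed from work on smooth closed curves \cite{AltG,Ham,Per}; see also \cite{ZOKA}. The new point concerns the free ends, where the area can grow at a rate of order one however close the strings are. For the square Wulff shape, this growth is cancelled \emph{exactly} by the decrease of the $l^1$-distance of the vertices. Section \ref{sec:long} treats the long-time behaviour.

The scope of the results is limited in three ways. As in \cite{Badal}, the strings lie in the whole plane and pass through each other without reconnecting, so $G$ is fixed. We do not claim uniqueness when some $\mu_v$ vanishes; this restriction plays no role for strings joining pairs of vortices. Finally, we start from the limit energy \eqref{energy} and do not derive the flow from the spin Hamiltonian.

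\section{Notation and minimizing movements}\label{sec:mm}

For $a,b\in\RR^2$ we set $a\times b:=a_1b_2-a_2b_1$. With $Q:=[-1,1]^2$ we have $\partial|a|_1=\{n\in Q\colon n\cdot a=|a|_1\}$. We call $a$ \emph{oblique} if both its components are nonzero. In that case $\partial|a|_1$ consists of a single corner of $Q$, denoted by $\sgn a$. The components of a string are $X$ and $Y$, and the index $e$ is often dropped. A string is \emph{monotone} if $X$ and $Y$ are. We often use that the derivative of an absolutely continuous function vanishes a.e.\ on each level set.

Let $\VV_+:=\{v\colon\mu_v>0\}$. We assume that $W$ depends only on $p_+:=(p_v)_{v\in\VV_+}$, that $W\in C^2(U)$ for an open set $U\subset(\RR^2)^{\VV_+}$, and that
\begin{equation}\label{W}
W\ge-C(1+|p_+|),\qquad \{p_+\in U\colon |p_+|\le R,\ W\le R\}\text{ is compact for every }R.
\end{equation}
We write $p\in U$ for $p_+\in U$ and set $W=+\infty$ outside $U$. The main example is the \emph{Coulomb energy} $-\pi\sum\log|p_v-p_w|$, summed over all pairs in a set of vortices contained in $\VV_+$. For other interactions see Remark \ref{cutoff}.

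An arc which a string traverses forth and back retracts in zero time. To allow for this we parametrize the evolution by an auxiliary variable $r$, as is done for rate-independent systems \cite{EM}. A dot denotes $d/dr$.

\begin{definition}[Solutions]\label{def}
A solution of \eqref{system} consists of a locally Lipschitz, nondecreasing, surjective clock $\clk\colon[0,\infty)\to[0,\infty)$, networks $\gamma(\cdot,r)\in\AN$ which are locally Lipschitz in $(s,r)$ with $p(r)\in U$, and measurable fields $n_e(s,r)\in Q$. We require that for a.e.\ $r$ each $n_e(\cdot,r)$ is absolutely continuous and
\begin{gather}
\dot\clk\,(n\cdot\gamma_s-|\gamma_s|_1)=0,\qquad |\gamma_s|\,\gamma_r^\perp=\dot\clk\,n_s\qquad\text{a.e.\ on each edge},\label{S1}\\
\mu_v\dot p_v=\dot\clk\,\Bigl(\sum_{e^-=v}n_e(0,r)-\sum_{e^+=v}n_e(1,r)-\nabla_vW(p)\Bigr)\qquad\text{for each vertex}.\label{S2}
\end{gather}
Here $\gamma_r^\perp$ is the component of $\gamma_r$ orthogonal to $\gamma_s$, and $|\gamma_s|\gamma_r^\perp=0$ where $\gamma_s=0$. We set $\gamma[t]:=\gamma(\cdot,r)$ for the smallest $r$ with $\clk(r)=t$. The time $t$ is \emph{regular} if $\dot\clk(r)>0$ and the above requirements hold at this $r$.
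\end{definition}

Almost every time is regular. For $\clk(r)=r$ the definition is just \eqref{system}, with an arbitrary tangential velocity. Every solution satisfies
\begin{equation}\label{J}
J:=\gamma_s\times\gamma_r=\dot\clk\;n\times n_s,\qquad |J|=\dot\clk\,|n_s|.
\end{equation}
This is clear if $\dot\clk=0$. If $\dot\clk>0$, then $n_s=0$ a.e.\ where $\gamma_s$ is oblique or zero, and so $J=0$ there. Where $\gamma_s$ is a positive multiple of $(1,0)$, we have $n_1=1$ and $(n_1)_s=0$, and \eqref{S1} reads $J=\dot\clk\,(n_2)_s$. The other directions follow by rotation.

At a regular time the dissipation is
\[
D(t):=\sum_e\int_{\{\gamma_s\ne0\}}\frac{|n_s|^2}{|\gamma_s|}\ds+\sum_v\mu_v\Bigl|\frac{dp_v}{dt}\Bigr|^2 .
\]

\subsection{Scheme}

Fix $\gamma_0\in\AN$ with finite energy. Let $\tau$ be the time step, with $1/\tau\in\NN$, and let $\varepsilon\in[0,\tau]$. Put $\Lambda:=\varepsilon\ZZ^2$ if $\varepsilon>0$, and $\Lambda:=\RR^2$ if $\varepsilon=0$. All limits are taken along sequences with
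\begin{equation}\label{regime}
\tau\to0,\qquad\varepsilon/\tau\to0 .
\end{equation}
Estimates for the $k$-th step are understood for $k\tau\le T$ and small $\tau$. Their constants may depend on $T$, $G$, $\mu$, $W$ and $\gamma_0$.

A discrete network $P$ is a polygonal network with nodes $P_\alpha=(x_\alpha,y_\alpha)\in\Lambda$. The nodes are the vertices of $G$ and finitely many \emph{inner nodes}. The sides are oriented like the edges, and $\Delta_jx$ is the increment of $x$ along the side $j$. Each inner node $\alpha$ is the head of exactly one side $j(\alpha)$. The nodes of $P^0$ are the points $\gamma_{0,e}(i\tau)$, $0\le i\le1/\tau$, rounded to $\Lambda$. Thus $E(P^0)\le E(\gamma_0)+o(1)$.

Given $P^k$, we first insert at both ends of each edge a new inner node, placed at the vertex. This creates two \emph{new} sides of length zero on each edge, and every \emph{old} side now joins two inner nodes. We keep the name $P^k$ and define the weights
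\[
w^x_\alpha:=|\Delta_{j(\alpha)}y^k|+\tau^2,\quad w^y_\alpha:=|\Delta_{j(\alpha)}x^k|+\tau^2\quad(\alpha\text{ inner}),\qquad w^x_v=w^y_v:=\mu_v+\sqrt\tau .
\]
Among the discrete networks with the same set of node labels we then choose
\begin{equation}\label{scheme}
P^{k+1}\in\argmin_P\Bigl\{E(P)+\frac1{2\tau}\sum_\alpha\bigl(w^x_\alpha(x_\alpha-x^k_\alpha)^2+w^y_\alpha(y_\alpha-y^k_\alpha)^2\bigr)\Bigr\}.
\end{equation}
On horizontal and vertical sides the penalty is a quadrature of the squared normal displacement. We write $\delta x_\alpha:=x^{k+1}_\alpha-x^k_\alpha$, and likewise $\delta y_\alpha$, $\delta P_\alpha$, $\delta p_v$. Every statement about $x$ has a counterpart for $y$.

\begin{lemma}[Step-by-step minimizers]\label{min}
The minimum in \eqref{scheme} is attained, and $E(P^k)$ is nonincreasing. Moreover $L(P^k)\le C$, and $p^k_+$ stays in a fixed compact subset of $U$.
\end{lemma}

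\begin{proof}[Proof of Lemma \ref{min}]
By \eqref{W} the functional is lower semicontinuous and coercive. Comparison with $P^k$ gives $E(P^{k+1})+\frac1{2\tau}\sum_v\mu_v|\delta p_v|^2\le E(P^k)$. Summing over the steps, we obtain
\[
|p^k_+-p^0_+|^2\le Ck\tau\,(E(P^0)-E(P^k))\le C(1+|p^k_+|).
\]
Hence $p^k_+$ is bounded, and the remaining claims follow from \eqref{W}.
\end{proof}

For numbers $z_j$ attached to the sides, let $(\dive z)_\alpha$ be their sum over the sides leaving $\alpha$ minus their sum over the sides entering $\alpha$. Then $\sum_jz_j\Delta_ju=-\sum_\alpha(\dive z)_\alpha u_\alpha$.

\begin{lemma}[First variation]\label{EL}
In each step there are $z_j\in[-1,1]$ and $\zeta_\alpha\in\RR$ such that
\begin{equation}\label{ELeq}
z_j\Delta_jx^{k+1}=|\Delta_jx^{k+1}|,\qquad
w^x_\alpha\Bigl(\frac{\delta x_\alpha}\tau+\zeta_\alpha\Bigr)+\frac{\partial W}{\partial x_\alpha}(p^{k+1})=(\dive z)_\alpha .
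\end{equation}
Here $|\zeta_\alpha|\le C\varepsilon/\tau$ for all $\alpha$, and $|\zeta_\alpha|\le\varepsilon/(2\tau)$ for $\alpha\notin\VV_+$.
\end{lemma}

For $\varepsilon=0$ this is the usual optimality condition. The lattice case is proved in Appendix \ref{app:EL}. Since $\delta x_\alpha\in\varepsilon\ZZ$ when $\varepsilon>0$, in both cases we have
\begin{equation}\label{sign}
\alpha\notin\VV_+,\quad \delta x_\alpha\ne0\qquad\Longrightarrow\qquad(\dive z)_\alpha\,\delta x_\alpha>0 .
\end{equation}

\begin{lemma}[Structure of a step]\label{step}
The following hold.
\begin{enumerate}
\item[(a)] $|\delta p_v|\le C\sqrt\tau$ for all $v$, and $|\delta p_v|\le C\tau$ for $v\in\VV_+$.
\item[(b)] On an old side, $\Delta_jx^{k+1}$ lies between $0$ and $\Delta_jx^k$. On a new side at the vertex $v$, $|\Delta_jx^{k+1}|\le|\delta x_v|$.
\item[(c)] $\max_\alpha|\delta P_\alpha|_1\le L(P^k)-L(P^{k+1})+C\tau$.
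\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{step}]
Part (a) follows from \eqref{ELeq} and Lemma \ref{min}.

For (b), suppose that $\Delta_jx^{k+1}>0$, so that $z_j=1$. If the head of $j$ is an inner node, then $\dive z\le0$ there, and $\delta x\le0$ there by \eqref{sign}. If the tail is an inner node, then $\delta x\ge0$ there. This gives $\Delta_jx^{k+1}\le\Delta_jx^k$ on an old side and $\Delta_jx^{k+1}\le|\delta x_v|$ on a new one. The case of a negative increment is symmetric.

For (c), let $\lambda$ be different from all $x^k_\alpha$ and $x^{k+1}_\alpha$. Let $N^k(\lambda)$ be the number of sides of $P^k$ crossing the line $\{x=\lambda\}$, and put $\chi:=1_{\{x^{k+1}>\lambda\}}-1_{\{x^k>\lambda\}}$. Then
\[
N^{k+1}(\lambda)=\sum_jz_j\Delta_j1_{\{x^{k+1}>\lambda\}},\qquad N^k(\lambda)\ge\sum_jz_j\Delta_j1_{\{x^k>\lambda\}},
\]
and therefore
\[
N^k(\lambda)-N^{k+1}(\lambda)\ge\sum_\alpha(\dive z)_\alpha\chi_\alpha .
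\]
By \eqref{sign}, each term with $\alpha\notin\VV_+$ and $\chi_\alpha\neq0$ is positive. By (a), the levels at which $\chi$ does not vanish on $\VV_+$ have measure at most $C\tau$, and at those levels the sum is at least $-C$. At every other level, $N^k-N^{k+1}$ is a nonnegative integer, and it is at least $1$ if $\chi\neq0$. Integrating in $\lambda$ gives
\[
\max_\alpha|\delta x_\alpha|\le\sum_j|\Delta_jx^k|-\sum_j|\Delta_jx^{k+1}|+C\tau .
\]
Adding the same estimate for $y$ proves (c).
\end{proof}

\subsection{Compactness}

We parametrize each edge over $s\in\RR$ by assigning an interval $I_j$ to each side. The sides of $P^0$ receive intervals of length $\tau$, which fill $[0,1]$. The two sides created in step $k$ receive intervals of length
\[
h_k:=\tau+\max_v|\delta p_v|_1\le C\sqrt\tau,
\]
appended on the left and on the right. Let $(X^k,Y^k)\colon\RR\to\RR^2$ be the resulting piecewise affine parametrization of an edge of $P^k$, extended by constants.

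\begin{definition}[Interpolations]
Let $r_0:=0$ and $r_{k+1}:=r_k+\tau+\max_\alpha|\delta P_\alpha|_1$. Let $\gamma^\tau=(X^\tau,Y^\tau)$, $p^\tau$ and $\clk^\tau$ be affine in $r$ on each $[r_k,r_{k+1}]$, with values $(X^k,Y^k)$, $p^k$ and $k\tau$ at $r_k$. For $r\in(r_k,r_{k+1})$ we set
\[
m^\tau:=(|X^k_s|,|Y^k_s|),\qquad q^\tau:=\dot\clk^\tau n^\tau .
\]
Here $n_1^\tau(\cdot,r)$ is continuous and affine on each $I_j$. It equals $z_j$ at the left end of $I_j$, and it is constant on the last interval and outside the intervals. The component $n^\tau_2$ is defined in the same way from the equation for $y$.
\end{definition}

By Lemma \ref{step}(c),
\begin{equation}\label{rk}
k\tau\le r_k\le C\qquad\text{for }k\tau\le T .
\end{equation}
Since $h_k\le r_{k+1}-r_k$, the maps $\gamma^\tau(\cdot,r)$ and $q^\tau(\cdot,r)$ are constant on each of the two half-lines outside $[-r-C\sqrt\tau,\,1+r+C\sqrt\tau]$.

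\begin{lemma}[Approximate equations]\label{approx}
On bounded sets of $(s,r)$, the maps $\gamma^\tau$, $p^\tau$, $\clk^\tau$ are uniformly Lipschitz, $m^\tau$, $q^\tau$, $q^\tau_s$ are uniformly bounded, and the measures $\partial_rm^\tau$ have uniformly bounded mass. Moreover, in $L^1_\loc$,
\begin{equation}\label{approxeq}
(q^\tau_1)_s-m^\tau_2X^\tau_r\to0,\qquad q^\tau_1X^\tau_s-\dot\clk^\tau m^\tau_1\to0,\qquad(|X^\tau_s|-m^\tau_1)^+\to0 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{approx}]
By construction $|\gamma_r^\tau|\le1$, $|\dot p^\tau_v|\le1$ and $0<\dot\clk^\tau\le1$. By Lemma \ref{step}(b), a side has length at most $C|I_j|$ when it first appears, and its two increments shrink monotonically afterwards. Hence
\begin{equation}\label{BV}
|\Delta_jP^k|_1\le C|I_j|,\qquad\sum_k|\Delta_jP^{k+1}-\Delta_jP^k|_1\le C|I_j|,\qquad\sum_j|I_j|\le C .
\end{equation}
This gives the bounds on $\gamma^\tau_s$, $m^\tau$ and $\partial_rm^\tau$. It also gives the last limit in \eqref{approxeq}, since $|X^\tau_s|\le m^\tau_1$ except on the two newest intervals.

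Let $r\in(r_k,r_{k+1})$, and let $I_j$ be an interval whose right end $s_\alpha$ corresponds to an inner node $\alpha$. Multiplying \eqref{ELeq} by $\dot\clk^\tau/|I_j|$, we find
\[
(q^\tau_1)_s=\bigl(m^\tau_2+O(\tau)\bigr)\bigl(X^\tau_r(s_\alpha,r)+O(\varepsilon/\tau)\bigr)\quad\text{on }I_j .
\]
Outside these intervals $(q_1^\tau)_s=m^\tau_2=0$. In particular $q^\tau_s$ is bounded. By \eqref{BV}, replacing $X^\tau_r(s_\alpha,r)$ with $X^\tau_r(s,r)$ causes an $L^1$-error of at most
\begin{equation}\label{nodal}
\sum_k\sum_j|I_j|\,|\Delta_jx^{k+1}-\Delta_jx^k|\le C\sqrt\tau .
\end{equation}
This proves the first limit.

For the second limit, note that on $I_j$ we have $z_jX^{k+1}_s=|X^{k+1}_s|$ and $|q_1^\tau-\dot\clk^\tau z_j|\le C\sqrt\tau$. The $L^1$-norm in question is therefore at most
\[
C\sqrt\tau+2\tau\sum_k\|X^{k+1}_s-X^k_s\|_{L^1}\le C\sqrt\tau .\qedhere
\]
\end{proof}

\subsection{Convergence}

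\begin{theorem}[Long-time existence]\label{exist}
Let $\gamma_0\in\AN$ have finite energy, and assume \eqref{regime}. Up to a subsequence and a change of the parameter $s$, $(\gamma^\tau,\clk^\tau)$ converges locally uniformly to a solution with $\gamma[0]=\gamma_0$. This solution satisfies
\begin{equation}\label{EDI}
E(\gamma[t])\le E(\gamma_0)\ \text{ for a.e.\ }t,\qquad\frac d{dt}E(\gamma[t])\le-D(t)\ \text{ in the sense of distributions}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{exist}]
Along a subsequence, $\gamma^\tau$, $p^\tau$, $\clk^\tau$ converge locally uniformly to $\gamma$, $p$, $\clk$. Also $m^\tau$, $q^\tau$, $q_s^\tau$ converge weakly$^*$ in $L^\infty_\loc$ to $m$, $q$, $q_s$. The clock $\clk$ is surjective by \eqref{rk}, and $p(r)\in U$ by Lemma \ref{min}. We have $|q_i|\le\dot\clk$.

\emph{Products.} Suppose that $g^\tau\rightharpoonup g$ weakly$^*$, that the measures $\partial_rg^\tau$ are bounded, and that the uniformly Lipschitz functions $u^\tau$ converge uniformly to $u$. Then $g^\tau u^\tau_r\rightharpoonup gu_r$. Indeed, for a test function $\varphi$,
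\[
\iint\varphi g^\tau(u^\tau-u)_r=-\iint(u^\tau-u)\,\partial_r(\varphi g^\tau)\to0 .
\]
The same holds with $s$ in place of $r$. We apply this to $m_2^\tau X^\tau_r$, $m_1^\tau\dot\clk^\tau$ and $q_1^\tau X^\tau_s$. Then \eqref{approxeq} becomes
\[
(q_1)_s=m_2X_r,\qquad q_1X_s=\dot\clk\,m_1,\qquad|X_s|\le m_1 .
\]
Since $|q_1|\le\dot\clk$, the last two relations force $q_1X_s=\dot\clk\,|X_s|=\dot\clk\,m_1$. The same holds for the other coordinate.

\emph{The equations.} Put $n:=q/\dot\clk$ where $\dot\clk>0$, and $n:=0$ elsewhere. The first equation in \eqref{S1} holds by the previous step. Where $\dot\clk>0$ we have $m=(|X_s|,|Y_s|)$. Where $\dot\clk=0$ we have $m_2X_r=m_1Y_r=0$. In both cases
\begin{equation}\label{lagr}
\dot\clk\,n_s=(|Y_s|X_r,\ |X_s|Y_r).
\end{equation}
Where $\gamma_s$ is horizontal, vertical or zero, the right-hand side equals $|\gamma_s|\gamma_r^\perp$. Where $\gamma_s$ is oblique, the left-hand side vanishes a.e., and so $\gamma_r=0$. This proves \eqref{S1}.

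At a vertex, \eqref{ELeq} reads
\[
(\mu_v+\sqrt\tau)\bigl(\dot p^\tau_v+O(\varepsilon/\tau)\bigr)=\sum_{e^-=v}q^\tau_e(-\infty,r)-\sum_{e^+=v}q^\tau_e(+\infty,r)-\dot\clk^\tau\nabla_vW(p^{k+1}).
\]
In view of Lemma \ref{step}(a), its weak limit is \eqref{S2}. Both $\gamma$ and $n$ are constant in $s$ on $(-\infty,-r]$ and on $[1+r,\infty)$. The substitution $s\mapsto(1+2r)s-r$ preserves \eqref{S1} and yields a solution on $I$ with $\gamma[0]=\gamma_0$.

\emph{The energy.} For $t\in[k\tau,(k+1)\tau)$ set
\[
E^\tau(t):=E(P^k),\qquad D^\tau(t):=\tau^{-2}\sum_\alpha\bigl(w^x_\alpha(\delta x_\alpha)^2+w^y_\alpha(\delta y_\alpha)^2\bigr).
\]
Since $\dot\clk^\tau m^\tau\rightharpoonup\dot\clk\,(|X_s|,|Y_s|)$, the functions $E^\tau$ converge to $E(\gamma[\cdot])$ as distributions in $t$. This gives the first part of \eqref{EDI}.

By \eqref{ELeq},
\[
\sum_j|\Delta_jx^{k+1}|-\sum_j|\Delta_jx^k|\le\sum_jz_j\Delta_j\delta x=-\sum_\alpha(\dive z)_\alpha\delta x_\alpha .
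\]
Moreover $W(p^{k+1})-W(p^k)\le\nabla W(p^{k+1})\cdot\delta p+C\tau^2$, and the weights have a bounded sum. For each fixed $\eta\in(0,1)$, Young's inequality therefore gives
\[
E(P^{k+1})-E(P^k)\le-(1-\eta)\tau D^\tau(k\tau)+o(\tau).
\]
Consequently, for $0\le\psi\in C^1_c(0,\infty)$,
\[
\limsup\int\psi D^\tau\dt\le\int\psi'(t)E(\gamma[t])\dt .
\]

It remains to bound the left-hand side from below. Let $\varphi$ be a test function. By \eqref{nodal} and the inequality $a^2/b\ge2a\varphi-b\varphi^2$, the contribution of the $x$-coordinates of the inner nodes of an edge is at least
\[
\iint\psi(\clk^\tau)\,m_2^\tau\,(2X^\tau_r\varphi-\dot\clk^\tau\varphi^2)\ds\dr-o(1).
\]
We pass to the limit and take the supremum over $\varphi$. This gives the lower bound $\iint_{\{\dot\clk>0\}}\psi(\clk)|Y_s|X_r^2/\dot\clk\ds\dr$. The $y$-coordinates and the vertices are treated in the same way. By \eqref{lagr}, the resulting terms add up to $\int\psi D\dt$.
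\end{proof}

\section{Uniqueness and stability}\label{sec:uniq}

From now on $\mu_v>0$ for every vertex.

\subsection{Spanning area}

Let $B$ be the closed unit disc. For a Lipschitz loop $c\colon\partial B\to\RR^2$ we set
\[
A(c):=\inf\Bigl\{\int_B|\det\nabla u|\colon u\in\Lip(B;\RR^2),\ u|_{\partial B}=c\Bigr\}.
\]
The difference $|A(c)-A(\tilde c)|$ is at most the area, counted with multiplicity, of any Lipschitz homotopy from $c$ to $\tilde c$. In particular, $A$ is invariant under reparametrization. It is also continuous under uniform convergence of loops with bounded lengths.

For two networks, let $c_e$ be the loop made of $\gamma_e$, the segment from $p_{e^+}$ to $\tilde p_{e^+}$, the reversed string $\tilde\gamma_e$, and the segment from $\tilde p_{e^-}$ to $p_{e^-}$. We define
\begin{equation}\label{dist}
d(\gamma,\tilde\gamma):=\sum_eA(c_e)+\sum_v\mu_v|\tilde p_v-p_v|_1 .
\end{equation}
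Gluing two discs and two triangles for each edge shows that
\begin{equation}\label{tri}
d(\gamma^1,\gamma^3)\le d(\gamma^1,\gamma^2)+d(\gamma^2,\gamma^3)+C\,d(\gamma^1,\gamma^2)\,d(\gamma^2,\gamma^3).
\end{equation}

For a solution put $M(t):=\sum_e\int_0^1|n_s|\ds+\sum_v|dp_v/dt|$. This function is locally integrable, by \eqref{J} and \eqref{S2}. We use the solution itself as a homotopy, and we fill the region between the path of each vertex and its chord by a cone. This gives
\begin{equation}\label{time}
d(\gamma(\cdot,r),\gamma(\cdot,r'))\le C(\omega+\omega^2),\qquad\omega:=\int_{\clk(r)}^{\clk(r')}M\dt,\quad r\le r' .
\end{equation}
In particular, networks with the same value of the clock are at distance zero.

The next lemma, proved in Appendix \ref{app:zero}, shows that $d$ separates the networks we care about.

\begin{lemma}\label{zero}
Suppose that $d(\gamma,\tilde\gamma)=0$, and that each nonconstant string of the two networks is locally injective when parametrized by arclength. Then $p=\tilde p$, and $\gamma_e=\tilde\gamma_e$ up to reparametrization for every $e$.
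\end{lemma}

The injectivity assumption holds for every solution at a regular time. Indeed, $n$ is then a continuous function of arclength, and $X$ is monotone on any interval on which $n_1$ does not take both values $\pm1$. The same is true of $Y$ and $n_2$.

\subsection{A Gauss--Bonnet inequality}

For $n,n'\in\partial Q$, let $\rho(n,n')\in[0,4]$ be their distance along $\partial Q$. The special role of the square comes from two identities. If $\xi$ is a corner of $Q$, then
\begin{equation}\label{key}
\rho(n,\xi)=|n-\xi|_1\quad\text{for }n\in\partial Q,\qquad|n-\xi|_1=2-n\cdot\xi\quad\text{for }n\in Q .
\end{equation}

Let $c$ be a nonconstant closed polygon, with sides of length zero discarded. A \emph{field along $c$} is a map $n$ which is absolutely continuous on each closed side and satisfies $n\in\partial|c_s|_1$ there. It may jump at the break points. At the $j$-th break point, with one-sided values $n^\pm$, we put $\rho_j:=4$ if $c$ reverses its direction there, and $\rho_j:=\rho(n^-,n^+)$ otherwise. Integrals along $c$ are sums of integrals over the sides.

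\begin{lemma}\label{GB}
There are a Lipschitz extension $u$ of $c$ to $B$, with $\int_B|\det\nabla u|=A(c)$, and a function $\sigma\colon\partial B\to\{-1,0,1\}$ such that
\begin{align}
\int_B|\det\nabla u|\,(\dive Z)(u)&=-\int\sigma\;c_s\times Z(c)\ds&&\text{for every smooth vector field }Z,\label{GB1}\\
\int\sigma\;n\times n_s\ds&\ge8-\sum_j\rho_j&&\text{for every field $n$ along }c.\label{GB2}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{GB}]
\emph{Step 1: a least disc.} Triangulate a large square so that $c$ is an edge path. The additional break points have $\rho_j=0$.

A \emph{van Kampen diagram} for $c$ is a finite contractible planar $2$-complex $\mathcal D$, with a combinatorial map to the triangulation which sends its boundary circuit to $c$. Such a complex is a tree-like union of closed discs and arcs. Van Kampen's lemma \cite{Bri,LS} states the following: if $c$ is homotopic in the $1$-skeleton to a product of conjugates of boundaries of triangles, then there is a diagram whose cells correspond to some of these factors. The area of a diagram is the total area of the images of its cells. Each diagram gives a Lipschitz extension of $c$ with the same area.

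Conversely, let $u$ be any Lipschitz extension. After projecting, we may assume that it takes values in the square. By the area formula, each triangle $f$ has an interior point $a_f$ with $N_f<\infty$ preimages, at each of which $u$ has an invertible differential, such that $\sum_fN_f|f|\le\int_B|\det\nabla u|$. Remove small discs around these preimages, and retract the square minus the points $a_f$ onto the $1$-skeleton. This writes $c$ as a product of conjugates in which $(\partial f)^{\pm1}$ occurs $N_f$ times. Hence a diagram $\mathcal D$ of least area has area $A(c)$. Let $u$ be the extension it defines.

Two cells of $\mathcal D$ with a common edge cannot be mapped to the same triangle. Otherwise they could be cancelled, and van Kampen's lemma would give a diagram of smaller area. So on each disc component $F$ of $\mathcal D$, all cells are mapped with the same orientation $\sigma_F=\pm1$. We set $\sigma:=\sigma_F$ on $\partial F$, and $\sigma:=0$ on the edges which belong to no cell. Then \eqref{GB1} is Stokes' theorem on each component.

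\emph{Step 2: one component.} We claim that
\begin{equation}\label{onedisc}
\sigma_F\int_{\partial F}n\times n_s\ds\ge8-\sum_{\text{vertices of }\partial F}\rho(n^-,n^+),
\end{equation}
where $n^\pm$ are the values on the two adjacent edges of $\partial F$. After a reflection we may assume that $\sigma_F=1$.

The total angle at an interior vertex of $F$ is a positive multiple of $2\pi$. Let $\vartheta_i>0$ be the total angles at the boundary vertices. The Gauss--Bonnet formula gives $\sum_i(\pi-\vartheta_i)=2\pi\kappa$ for an integer $\kappa\ge1$. We lift the tangent angle $\theta$ of the image of $\partial F$ so that it jumps by $\pi-\vartheta_i<\pi$ at the $i$-th vertex.

Let $\Theta\in\RR$ be the anticlockwise arclength coordinate on $\partial Q$, of period $8$, with $\Theta=0$ at $(1,0)$. We lift $n$ as follows:
\[
\Theta\in[2l-1,2l+1]\ \text{ if }\theta=\frac{l\pi}2,\qquad\Theta=2l+1\ \text{ if }\frac{l\pi}2<\theta<\frac{(l+1)\pi}2\qquad(l\in\ZZ).
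\]
This relation is monotone, and it is invariant under $(\theta,\Theta)\mapsto(\theta+\pi,\Theta+4)$. So $\theta^+<\theta^-+\pi$ implies $\Theta^+-\Theta^-\le4$, and hence $\Theta^+-\Theta^-\le\rho(n^-,n^+)$. Along the edges $\Theta_s=n\times n_s$, and the total increase of $\Theta$ around $\partial F$ is $8\kappa\ge8$. This proves \eqref{onedisc}.

\emph{Step 3: counting.} Let $k$ be the number of disc components. If $k=0$, then $\mathcal D$ is a tree with at least two leaves. The polygon reverses its direction at each leaf, so \eqref{GB2} holds.

Let $k\ge1$. Call a \emph{connector} either a maximal tree of edges belonging to no cell, or a point which lies on no such edge and is shared by several discs. Let $b$ be the number of connectors, and let $a$ be the number of incidences between discs and connectors. The incidence graph is a tree, so $a=k+b-1$. If $b_1$ connectors meet only one disc, then $a\ge2b-b_1$. Together these give
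\[
a\le2(k-1)+b_1 .
\]
Each of those $b_1$ connectors contains a leaf of $\mathcal D$, and $\rho_j=4$ there.

Now sum \eqref{onedisc} over the components. At the $a$ attaching points we use $\rho\le4$. At every other vertex of $\partial F$ the two adjacent edges are consecutive in $c$, so the term is at most the corresponding $\rho_j$. These break points are distinct from each other and from the leaves. Thus
\[
\int\sigma\;n\times n_s\ds\ge8k-4a-\Bigl(\sum_j\rho_j-4b_1\Bigr)\ge8-\sum_j\rho_j .\qedhere
\]
\end{proof}

\begin{lemma}[First variation of the area]\label{var}
Let $c(\cdot,r)$ be nonconstant closed polygons which are affine on the intervals of a fixed partition and Lipschitz in $r$. For a.e.\ $r$, with $\sigma$ given by Lemma \ref{GB} for $c(\cdot,r)$,
\[
\frac d{dr}A(c(\cdot,r))\le-\int\sigma\;c_s\times c_r\ds .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{var}]
Let $c_i$ be the break points. The function $(c_{i+1}-c_i)\times(c_j-c_i)$ is Lipschitz in $r$, so its derivative vanishes a.e.\ on its zero set. Consequently, for a.e.\ $r$, two sides which overlap along a segment have the same normal velocity on it. For such $r$, the normal velocity is a piecewise affine function of the position on the trace of $c$.

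Given $\eta>0$, we can therefore choose a smooth field $Z$ with $\int|c_s\times(c_r-Z(c))|\ds\le\eta$. The linear homotopy from $c+hZ(c)$ to $c(\cdot,r+h)$ has area at most $h\eta+o(h)$. The loop $c+hZ(c)$ is spanned by $u+hZ(u)$. By \eqref{GB1}, the area of this map is
\[
A(c)-h\int\sigma\,c_s\times Z(c)\ds+O(h^2).
\]
The claim follows on letting $h\downarrow0$ and then $\eta\downarrow0$.
\end{proof}

\subsection{Comparison of two solutions}

\begin{theorem}[Uniqueness and stability]\label{stab}
Let $\mu_v>0$ for all $v$. Let $\gamma$ and $\tilde\gamma$ be two solutions whose vertices stay in a compact set $K\subset U$ up to time $T$. Then
\begin{equation}\label{stabeq}
d(\gamma[t],\tilde\gamma[t])\le e^{Ct}\,d(\gamma[0],\tilde\gamma[0])\qquad\text{for all }t\in[0,T].
\end{equation}
The constant $C$ depends only on $G$, $\mu$, and the supremum and Lipschitz constant of $\nabla W$ on $K$.

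In particular, two solutions with the same initial network have the same vertices at all times. They have the same strings, up to reparametrization, at every time which is regular for both.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{stab}]
\emph{Step 1: reductions.} Consider the pairs $(r,\tilde r)$ with $\clk(r)=\tilde\clk(\tilde r)$ for which $r$ is the largest point of its level set or $\tilde r$ is the smallest point of its level set. These pairs form a curve on which $r$ and $\tilde r$ are nondecreasing, $1$-Lipschitz functions of $r+\tilde r$. Definition \ref{def} is invariant under such changes of variable. So we may assume that the two solutions have the same clock.

We translate $\tilde\gamma$ by a small vector $a$ and put $\beta_v:=\tilde p_v+a-p_v$. If the components of $a$ avoid a countable set, then every $\beta_v(r)$ is oblique for a.e.\ $r$. Let $\xi_v:=\sgn\beta_v$. The translation does not affect \eqref{S1}, and we keep the name $\tilde\gamma$ for the translated strings. By \eqref{S2},
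\begin{equation}\label{speed}
|\dot p_v|+|\dot{\tilde p}_v|\le C\dot\clk .
\end{equation}

\emph{Step 2: one edge.} Fix an edge, and write $\beta_\pm$, $\xi_\pm$ for $\beta_{e^\pm}$, $\xi_{e^\pm}$. We claim that the locally Lipschitz function $A(c_e)$ satisfies, for a.e.\ $r$,
\begin{equation}\label{edge}
\frac d{dr}A(c_e)\le\dot\clk\,\Bigl[(\tilde n(1)-n(1))\cdot\xi_+-(\tilde n(0)-n(0))\cdot\xi_-+C(|\beta_+|+|\beta_-|)\Bigr].
\end{equation}

Let $\gamma^N$ be the piecewise affine interpolation of $\gamma$ in $s$, on a partition of $I$ with mesh at most $1/N$. Then $\gamma^N_s\to\gamma_s$ in $L^1$. By averaging over translates of the uniform partition, we can choose the partitions so that also $\gamma^N_r\to\gamma_r$ in $L^1$, on a given bounded range of $r$. Along a subsequence,
\begin{equation}\label{JN}
\gamma^N_s\times\gamma^N_r\to J\quad\text{in }L^1(I),\text{ for a.e.\ }r .
\end{equation}
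We do the same for $\tilde\gamma$, and we let $c^N$ be the corresponding polygonal loop. The functions $A(c^N)$ are uniformly Lipschitz and converge to $A(c_e)$. By Fatou's lemma it suffices to show that, for a.e.\ $r$, $\limsup_N\frac d{dr}A(c^N)$ is at most the right-hand side of \eqref{edge}.

If $\dot\clk(r)=0$, this follows from Lemma \ref{var}, \eqref{J}, \eqref{speed} and \eqref{JN}. So let $\dot\clk(r)>0$. For large $N$, the oscillation of $n$ on each cell of the partition is less than $1$, and so $\gamma$ is monotone on each cell. We define a field $n^N$ along the chords by distinguishing three cases.
\begin{itemize}
\item If the chord vanishes, then $\gamma$ and $n$ are constant on the cell, and we discard it.
\item If the chord is horizontal, then $Y$ is constant on the cell. Almost everywhere on the cell, either $|n_1|=1$ or $\gamma_s=0$, so $(n_1)_s=0$. Hence $n_1$ equals the sign of the chord throughout the cell, and we set $n^N:=n$. Vertical chords are treated alike.
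\item If the chord is oblique, we let $n^N$ be the corner $\sgn(\text{chord})$. Each component of $n$ attains the corresponding component of this corner somewhere in the cell.
\end{itemize}
Let $\omega_N$ be the integral of $|n_s|_1$ over the cells of the third kind. These cells meet the closed set $\{|n_i|=1\}$, on which $(n_i)_s=0$ a.e., for both $i=1,2$. Hence $\omega_N\to0$. It follows that $n^N\times n^N_s\to n\times n_s$ in $L^1(I)$, and that the end values of $n^N$ converge to $n(0)$ and $n(1)$. By \eqref{key}, the jumps between consecutive chords add up to at most $2\omega_N$. None of them is a reversal, since a reversal requires a jump of size at least $2$.

We equip the four parts of $c^N$ with the fields $n^N$, $\xi_+$, $-\tilde n^N$ and $-\xi_-$. At each of the four joints, one of the two values is a corner of $Q$. If $c^N$ reverses its direction there, then that direction is oblique, and the two values are opposite corners. In every case, \eqref{key} shows that $\rho_j$ is the $l^1$-distance of the two values. Therefore
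\begin{align*}
\sum_j\rho_j&\le|n(1)-\xi_+|_1+|\xi_++\tilde n(1)|_1+|\tilde n(0)-\xi_-|_1+|\xi_-+n(0)|_1+o(1)\\
&=8+(\tilde n(1)-n(1))\cdot\xi_+-(\tilde n(0)-n(0))\cdot\xi_-+o(1).
\end{align*}
If one of the strings is a point, then its field is a constant in $Q$ and two joints merge. The same bound then follows from the triangle inequality.

On the two connecting segments, $|c^N_s\times c^N_r|\le C\dot\clk\,|\beta_\pm|$ by \eqref{speed}. On the rest of the loop, \eqref{J} and \eqref{JN} show that $c^N_s\times c^N_r$ differs by $o(1)$ in $L^1$ from $\dot\clk$ times the integrand $n\times n_s$ of the field just constructed. Note that reversing $\tilde\gamma$ changes the sign of both quantities. Lemma \ref{var} and \eqref{GB2} now give
\[
\frac d{dr}A(c^N)\le\dot\clk\,\Bigl(\sum_j\rho_j-8\Bigr)+C\dot\clk\,(|\beta_+|+|\beta_-|)+o(1).
\]
This proves \eqref{edge}.

\emph{Step 3: the cancellation.} By \eqref{S2},
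\[
\frac d{dr}\,\mu_v|\beta_v|_1=\dot\clk\;\xi_v\cdot\Bigl(\sum_{e^-=v}(\tilde n_e(0)-n_e(0))-\sum_{e^+=v}(\tilde n_e(1)-n_e(1))-\nabla_vW(\tilde p)+\nabla_vW(p)\Bigr).
\]
We sum this over the vertices and add the sum of \eqref{edge} over the edges. All terms containing $n$ or $\tilde n$ cancel. Let $d_a(r)$ be the distance between $\gamma$ and the translated network. What remains is
\[
\dot d_a\le C\dot\clk\,(d_a+|a|).
\]
Gronwall's lemma and the limit $a\to0$ give \eqref{stabeq}. The last assertion follows from Lemma \ref{zero}.
\end{proof}

\begin{corollary}[Convergence of the whole scheme]\label{full}
Let $\mu_v>0$ for all $v$, and let $\gamma$ be a solution starting from $\gamma_0$. Under \eqref{regime}, for every $T>0$ and every choice of minimizers in \eqref{scheme},
\[
\max_{k\tau\le T}d(P^k,\gamma[k\tau])\to0 .
\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{full}]
By Theorem \ref{exist}, every sequence has a subsequence which converges to some solution $(\hat\gamma,\hat\clk)$. Along it, $d(P^k,\hat\gamma(\cdot,r_k))\to0$ and $\hat\clk(r_k)-k\tau\to0$, uniformly for $k\tau\le T$. Theorem \ref{stab} gives $d(\hat\gamma[t],\gamma[t])=0$ for all $t$. We conclude by \eqref{tri} and \eqref{time}.
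\end{proof}

\begin{remark}\label{cutoff}
Assumption \eqref{W} serves only to keep $p$ inside $U$. An arbitrary $W\in C^2(U)$ can be cut off outside a compact subset of $U$. Theorems \ref{exist} and \ref{stab} then give a unique solution up to the time at which $p$ leaves every compact subset of $U$. This applies, for instance, to vortices of opposite charges before they collide.
\end{remark}

\section{Long-time behaviour and examples}\label{sec:long}

Consider the finite-dimensional energy
\[
\bar E(p):=\sum_e|p_{e^+}-p_{e^-}|_1+W(p).
\]
Its subdifferential $\partial\bar E(p)$ consists of the vectors $g$ with components
\begin{equation}\label{subgrad}
g_v=\nabla_vW(p)-\sum_{e^-=v}\bar n_e+\sum_{e^+=v}\bar n_e,\qquad\bar n_e\in\partial|p_{e^+}-p_{e^-}|_1 .
\end{equation}
In a stationary solution every $n_e$ is constant. Hence a network is an \emph{equilibrium} exactly when all its strings are monotone and $0\in\partial\bar E(p)$.

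\begin{theorem}[Convergence to equilibrium]\label{long}
Let $\mu_v>0$ for all $v$, let $W$ be real analytic, and let $\gamma$ be a solution. Assume that $p$ stays in a compact subset of $U$, or that $W$ is translation invariant and $p$ stays in such a set up to translations. Then there is an equilibrium $\gamma_\infty$ with
\[
d(\gamma[t],\gamma_\infty)\to0\quad\text{as }t\to\infty .
\]
The assumption holds for every solution if $G$ is connected and $W$ is the Coulomb energy.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{long}]
By Theorem \ref{stab} we may work with the solution of Theorem \ref{exist}. In the Coulomb case all distances between vertices are at most $L$. So \eqref{EDI} bounds first $L$ and then $W$, which proves the last sentence.

In general, $E(\gamma[t])$ agrees a.e.\ with a nonincreasing function, which has a finite limit $E_\infty$. Write this function as $E_\infty+f(t)$, so that $f\ge0$ and $f'\le-D$ a.e. The lengths are bounded, and the Cauchy--Schwarz inequality gives $M\le C\sqrt D$.

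Consider a regular time with $M<1$. Then no component of any $n_e$ takes both values $\pm1$. So all strings are monotone and $E(\gamma[t])=\bar E(p)$. If the $i$-th component of $p_{e^+}-p_{e^-}$ is nonzero, let $\bar n_{e,i}$ be its sign; this value is attained by $n_{e,i}$. Otherwise let $\bar n_{e,i}:=n_{e,i}(0)$. By \eqref{S2}, the vector \eqref{subgrad} then satisfies $|g|\le CM$.

The signs of the components of the vectors $p_{e^+}-p_{e^-}$ divide $(\RR^2)^\VV$ into finitely many relatively open cones $S$. On each cone, $\bar E$ agrees with an analytic function $\bar E_S$ defined on $U\cap\operatorname{span}S$. For $p\in S$, the gradient $\nabla\bar E_S(p)$ is the orthogonal projection of $g$ onto $\operatorname{span}S$.

The {\L}ojasiewicz inequality \cite{Loj} states that near any point $p^*$ an analytic function $F$ satisfies $|F-F(p^*)|^\theta\le C|\nabla F|$ for some $\theta\in(0,1)$. We apply it to each $\bar E_S$ and use compactness. This gives $\theta\in(0,1)$ such that
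\begin{equation}\label{Loj}
f(t)^\theta\le C\sqrt{D(t)}
\end{equation}
for a.e.\ large $t$ with $M(t)<1$. If $M(t)\ge1$, then $D(t)\ge1/C$, and \eqref{Loj} holds as well.

Where $f>0$, it follows that $-(f^{1-\theta})'\ge\sqrt D/C$. Where $f=0$, we have $D=0$ a.e. Thus, for a.e.\ large $t$,
\begin{equation}\label{finite}
\int_t^\infty M\le C\int_t^\infty\sqrt D\le Cf(t)^{1-\theta}.
\end{equation}
In particular $p$ converges.

Choose regular times $t_i\to\infty$ with $M(t_i)\to0$. Along a subsequence, the constant speed parametrizations of $\gamma[t_i]$ converge uniformly to a network $\gamma_\infty$ with monotone strings. The corresponding vectors $g$ tend to zero, so $\gamma_\infty$ is an equilibrium. By \eqref{tri} and \eqref{time}, $d(\gamma[t],\gamma_\infty)\le C\int_t^\infty M$ for large $t$.
\end{proof}

We return to one string joining two equally charged vortices, with unit drags as in \cite{Badal}.

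\begin{corollary}\label{twocor}
For every Lipschitz curve with distinct endpoints, the gradient flow of \eqref{two} has a global solution, which is unique in the sense of Theorem \ref{stab}. It converges exponentially fast in $d$ to an equilibrium. The limit is either a horizontal or vertical segment of length $\pi$, or a monotone curve with $\gamma(1)-\gamma(0)=\frac\pi2(\pm1,\pm1)$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{twocor}]
With $\beta:=\gamma(1)-\gamma(0)$ we have $\bar E=|\beta|_1-\pi\log|\beta|$. The equilibrium condition is $\pi\beta/|\beta|^2\in\partial|\beta|_1$. Its solutions are $(\pm\pi,0)$, $(0,\pm\pi)$ and $\frac\pi2(\pm1,\pm1)$.

The Hessian of $\log|\beta|$ is nondegenerate, both in the plane and along each axis. So \eqref{Loj} holds with $\theta=\frac12$. Then $f'\le-f/C$ for large $t$, and \eqref{finite} gives the rate.
\end{proof}

In particular, no loop survives in the limit. This differs from the elastic flow, for which the numerical experiments in \cite{Badal} show a looped limit curve.

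\begin{remark}[Curved trails]\label{trail}
For \eqref{two}, suppose that both coordinates of $\gamma_0$ are nondecreasing and that $\pi\beta_i>|\beta|^2$ for $i=1,2$. As long as these inequalities persist, the solution has $n\equiv(1,1)$. The initial string stays where it is, and it is prolonged by the paths of the two vortices. Their velocities are
\[
\pm\Bigl(\frac{\pi\beta}{|\beta|^2}-(1,1)\Bigr).
\]
The differential of $\beta/|\beta|^2$ has distinct eigenvalues, with eigenvectors parallel and orthogonal to $\beta$. Hence these paths are curved whenever $\beta_1\ne\beta_2$. Even a straight segment therefore ceases to be a polygon at once.
\end{remark}

\appendix

\section{Proof of Lemma \ref{EL}}\label{app:EL}

Let $\varepsilon>0$. Put
\[
g_\alpha:=w^x_\alpha\frac{\delta x_\alpha}{\tau}+\frac{\partial W}{\partial x_\alpha}(p^{k+1}),\qquad b_\alpha:=\frac{\varepsilon w^x_\alpha}{2\tau}+C\varepsilon\,1_{\{\alpha\in\VV_+\}},
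\]
and define the convex function
\[
\Phi(u):=\sum_{\Delta_jx^{k+1}\ne0}\sgn(\Delta_jx^{k+1})\,\Delta_ju+\sum_{\Delta_jx^{k+1}=0}|\Delta_ju|+\sum_\alpha\bigl(g_\alpha u_\alpha+b_\alpha|u_\alpha|\bigr).
\]
For a set $S$ of nodes, we compare $x^{k+1}$ with $x^{k+1}\pm\varepsilon1_S$ in \eqref{scheme}. All increments are multiples of $\varepsilon$, so the length changes by exactly $\varepsilon$ times the first two sums evaluated at $\pm1_S$. By Lemma \ref{min} and Taylor's formula for $W$, we get $\Phi(\pm1_S)\ge0$ if $C$ is large enough.

For an arbitrary $u$,
\[
\Phi(u)=\int_0^\infty\bigl(\Phi(1_{\{u>\lambda\}})+\Phi(-1_{\{u<-\lambda\}})\bigr)\,d\lambda\ge0 .
\]
Hence $0\in\partial\Phi(0)$. The sum rule for subdifferentials gives numbers $z_j$ as in \eqref{ELeq} with $|g_\alpha-(\dive z)_\alpha|\le b_\alpha$. It remains to set $\zeta_\alpha:=((\dive z)_\alpha-g_\alpha)/w^x_\alpha$. \qed

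\section{Proof of Lemma \ref{zero}}\label{app:zero}

Clearly $p=\tilde p$. Fix an edge, parametrize the two strings by arclength, and let $c$ be the loop they form. Then $A(c)=0$.

For square matrices $M_1$, $M_2$, let $H$ be the holonomy along $c$ of the connection $M_1\,dx+M_2\,dy$. If the matrices are skew-Hermitian, the usual bound of holonomy by curvature gives
\[
\|H-\mathrm{Id}\|\le\|[M_1,M_2]\|\int_B|\det\nabla u|
\]
for every Lipschitz extension $u$ of $c$. (For smooth $u$ this is classical, and the general case follows by mollification.) Thus $H=\mathrm{Id}$. Since $H$ is an entire function of the entries of $M_1$ and $M_2$, the same holds for all complex matrices. Choosing matrices supported on the first superdiagonal, we see that all iterated integrals of $c$ vanish.

By a theorem of Hambly and Lyons \cite{HL}, a path of bounded variation with vanishing iterated integrals is tree-like. This means that there is a continuous function $h\ge0$, vanishing at both ends of the parameter interval, such that
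\[
|c(s)-c(s')|\le h(s)+h(s')-2\min_{[s,s']}h\qquad\text{for }s\le s' .
\]
The right-hand side is a pseudometric whose quotient is a real tree. So $c$ factors through a closed path in that tree.

The two parts of this path which correspond to $\gamma_e$ and $\tilde\gamma_e$ are locally injective or trivial, and they have the same endpoints. A locally injective path in a real tree is the unique arc between its endpoints. Hence the two parts agree up to reparametrization, and so do the strings. \qed

\begin{thebibliography}{99}

\bibitem{ADGP} R.~Alicandro, L.~De Luca, A.~Garroni and M.~Ponsiglione, Metastability and dynamics of discrete topological singularities in two dimensions: a $\Gamma$-convergence approach, \emph{Arch. Ration. Mech. Anal.} 214 (2014).

\bibitem{AltG} S.~Altschuler and M.~Grayson, Shortening space curves and flow through singularities, \emph{J. Differential Geom.} 35 (1992).

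\bibitem{AG} S.~Angenent and M.~Gurtin, Multiphase thermomechanics with interfacial structure 2. Evolution of an isothermal interface, \emph{Arch. Ration. Mech. Anal.} 108 (1989).

\bibitem{Badal} R.~Badal, Curve-shortening flow of open, elastic curves in $\RR^2$ with repelling endpoints: A minimizing movement approach, arXiv:1902.08079.

\bibitem{BCDP} R.~Badal, M.~Cicalese, L.~De Luca and M.~Ponsiglione, $\Gamma$-convergence analysis of a generalized $XY$ model: fractional vortices and string defects, \emph{Comm. Math. Phys.} 358 (2018).

\bibitem{BCN} G.~Bellettini, M.~Chermisi and M.~Novaga, Crystalline curvature flow of planar networks, \emph{Interfaces Free Bound.} 8 (2006).

\bibitem{BK} G.~Bellettini and Sh.~Kholmatov, Some aspects of anisotropic curvature flow of planar partitions, arXiv:2304.13454.

\bibitem{BKA} G.~Bellettini, Sh.~Kholmatov and F.~Almuratov, Crystalline hexagonal curvature flow of networks: short-time, long-time and self-similar evolutions, arXiv:2401.15358.

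\bibitem{BGN} A.~Braides, M.~S.~Gelli and M.~Novaga, Motion and pinning of discrete interfaces, \emph{Arch. Ration. Mech. Anal.} 195 (2010).

\bibitem{Bri} M.~Bridson, The geometry of the word problem, in \emph{Invitations to Geometry and Topology}, Oxford University Press, 2002.

\bibitem{CMP} A.~Chambolle, M.~Morini and M.~Ponsiglione, Existence and uniqueness for a crystalline mean curvature flow, \emph{Comm. Pure Appl. Math.} 70 (2017).

\bibitem{EM} M.~Efendiev and A.~Mielke, On the rate-independent limit of systems with dry friction and small viscosity, \emph{J. Convex Anal.} 13 (2006).

\bibitem{GG} M.-H.~Giga and Y.~Giga, Generalized motion by nonlocal curvature in the plane, \emph{Arch. Ration. Mech. Anal.} 159 (2001).

\bibitem{HL} B.~Hambly and T.~Lyons, Uniqueness for the signature of a path of bounded variation and the reduced path group, \emph{Ann. of Math.} 171 (2010).

\bibitem{Ham} R.~Hamilton, Non-singular solutions of the Ricci flow on three-manifolds, \emph{Comm. Anal. Geom.} 7 (1999).

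\bibitem{Loj} S.~{\L}ojasiewicz, \emph{Ensembles semi-analytiques}, IHES lecture notes, 1965.

\bibitem{LS} R.~Lyndon and P.~Schupp, \emph{Combinatorial Group Theory}, Springer, 1977, Chapter V.

\bibitem{Per} G.~Perelman, Finite extinction time for the solutions to the Ricci flow on certain three-manifolds, arXiv:math/0307245.

\bibitem{Taylor} J.~Taylor, Motion of curves by crystalline curvature, including triple junctions and boundary points, \emph{Proc. Sympos. Pure Math.} 54, Part 1 (1993).

\bibitem{YE} Y.~Yang and S.~Esedo\u{g}lu, Curvature flow of networks with triple junction drag, arXiv:2509.06125.

\bibitem{ZOKA} Y.~Zhang, C.~Olson, I.~Khan and S.~Angenent, Nonconvex ancient solutions to curve shortening flow, arXiv:2204.05253.

\end{thebibliography}

\end{document}
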